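\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\roman*)}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Fix}{Fix}

\title[The valuation space of the tame group is CAT(0)]{A short proof that the valuation space of the three-dimensional tame group is CAT(0)}
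\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamy and Przytycki built from monomial valuations a space $\X$ on which $\Tame(\K^3)$ acts, and proved that it is a complete $\CAT(0)$ space when $\K$ has characteristic zero. We give a short proof of their theorem. Near each of its points, $\X$ consists of copies of the product of a tree and a line, glued along epigraphs of convex functions of slope at most $1/\sqrt3$, and such a gluing has non-positive curvature. Simple connectivity follows by lifting the elementary automorphisms to the universal cover, where Umirbaev's relations are immediate to check.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$. We write a polynomial automorphism of the affine space $\K^3$ as a triple $g=(g_1,g_2,g_3)$ of polynomials in $x_1,x_2,x_3$. For $c\in\K^*$ and a polynomial $P$ not involving $x_i$, the \emph{elementary automorphism} $e_{i,c,P}$ replaces $x_i$ by $cx_i+P$ and keeps the other two coordinates. These automorphisms generate the \emph{tame group} $G=\Tame(\K^3)$, which contains $\GL_3(\K)$.

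In \cite{LP21}, Lamy and Przytycki introduced a two-dimensional space $\X=\X_3$ that plays for $G$ the role of a Bruhat--Tits building. We recall its definition in Sections~\ref{sec:val} and~\ref{sec:dist}. Their main result, which led them to the linearisability of the finite subgroups of $G$ and later to the Tits alternative \cite{LP26}, is the following.

\begin{maintheorem}[Lamy--Przytycki]\label{thm:main}
If $\K$ has characteristic zero, then $\X$ is a complete $\CAT(0)$ metric space.
\end{maintheorem}

The only proof we know of is the original one. It establishes non-positive curvature by describing how apartments intersect and then examining the links in three cases, according to the weights. The curved walls require a lemma on angles, and a Gromov--Hausdorff approximation based on a bound for taut chains. Simple connectivity comes from computing the fundamental group of an infinite complex of groups, cut into nine regions.

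Like Lamy and Przytycki we apply the Cartan--Hadamard theorem, but we check its hypotheses differently. By the Bruhat decomposition, one space $\Y$ is a local model at all points of $\X$: the union of the apartments of triangular automorphisms. We regard the weights of $x_2,x_3$ as a position in a tree $T$, and the weight of $x_1$ as a height. Then $\Y$ is a union of copies of $T\times\R$, glued along epigraphs of convex functions of slope at most $\tan(\pi/6)$. These properties alone give non-positive curvature (Proposition~\ref{pro:gluing}), so that no classification of weights, walls or links is needed. Curved walls cause no difficulty, because the error made in straightening them is absorbed by a vertical translation. For simple connectivity, we observe that an automorphism fixing a point of the standard apartment has a canonical lift to the universal cover, and these lifts produce a section of the covering.

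The only result about $G$ that we import is Umirbaev's presentation \cite{Um} (Theorem~\ref{thm:umirbaev}). It rests on the Shestakov--Umirbaev theory, and it is the only place where the characteristic matters. The proof in \cite{LP21} has the same input, in the form of the amalgam theorem that Wright \cite{Wr} deduced from this presentation. We also use three standard facts of metric geometry from \cite{BH}, stated where they are needed.

No result of \cite{LP21} is assumed, but several ideas come from there. Sections~\ref{sec:val}--\ref{sec:dist} mostly give brief proofs of facts found in that paper. Approximating walls by broken lines, counting the lowest points of a cycle in a link, and the divisibility argument in Lemma~\ref{lem:convex} all have their origin in \cite[\S7]{LP21}. The relation between presentations and simple connectivity is classical, see \cite{Mac} and \cite[II.12]{BH}. Our gluing resembles the millefeuille spaces of \cite{CCMT}, whose sheets are glued along horoballs.

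\section{Space of valuations}\label{sec:val}

\subsection{Valuations}

For a \emph{weight} $\alpha\in\R_{>0}^3$, let $\deg_\alpha$ be the degree on $\K[x_1,x_2,x_3]$ in which $x_i$ has weight $\alpha_i$. The associated \emph{monomial valuation} is $\nu_\alpha=-\deg_\alpha$. The group $G$ acts on valuations by $(g\nu)(P)=\nu(P\circ g)$. The space $\X$ is the set of all the valuations $g\nu_\alpha$, up to multiplication by positive reals.

\begin{lemma}\label{lem:weights}
Let $g\in G$ and $\alpha,\beta\in\R^3_{>0}$.
\begin{enumerate}
\item If $g\nu_\alpha=\nu_\beta$, then $\beta$ is a permutation of $\alpha$.
\item We have $g\nu_\alpha=\nu_\alpha$ if and only if $\deg_\alpha g_i\le\alpha_i$ for $i=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $V_\alpha(r)=\{P:\deg_\alpha P\le r\}$ have finite dimension, and $g\nu_\alpha=\nu_\beta$ means that $P\mapsto P\circ g$ maps $V_\beta(r)$ onto $V_\alpha(r)$ for every $r$.

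(i) The dimensions of the $V_\alpha(r)$ determine the series
\[
\sum_{I\in\N^3}q^{\alpha\cdot I}=\prod_i(1-q^{\alpha_i})^{-1}.
\]
Its least positive exponent is the least $\alpha_i$. Removing the corresponding factor and repeating, we recover $\alpha$ up to order.

(ii) The inequalities are necessary, by evaluation at $x_i$. If they hold, then $P\mapsto P\circ g$ maps each $V_\alpha(r)$ injectively into itself, hence onto itself.
\end{proof}

By (i), no $g$ sends $\nu_\alpha$ to $c\nu_\alpha=\nu_{c\alpha}$ with $c\ne1$. So the stabiliser of the class of $\nu_\alpha$ in $\X$ is
\[
G_\alpha=\{g\in G:\ \deg_\alpha g_i\le\alpha_i\text{ for }i=1,2,3\}.
\]
From now on $\alpha$ and $\nu_\alpha$ also denote classes up to scaling.

\subsection{Apartments}

Let $\nabla$ be the set of weights up to scaling. Normalising by $\alpha_1\alpha_2\alpha_3=1$ and taking logarithms of the coordinates, we identify $\nabla$ with a plane in the Euclidean space $\R^3$. Denote its distance by $|\cdot,\cdot|$, and let $\nabla^+$ be the closed sector $\alpha_1\ge\alpha_2\ge\alpha_3$. Put
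\[
\E=\{\nu_\alpha:\alpha\in\nabla\},\qquad \E^+=\{\nu_\alpha:\alpha\in\nabla^+\}.
\]
The sets $g\E$ are the \emph{apartments} and the sets $g\E^+$ are the \emph{chambers}. A permutation $w$ of the variables acts on $\E$ by permuting the weights, so $g\E$ is the union of the six chambers $gw\E^+$.

By Lemma~\ref{lem:weights}, for $f,g\in G$ and $\alpha,\beta\in\nabla^+$ we have
\begin{equation}\label{eq:X}
f\nu_\alpha=g\nu_\beta\iff \alpha=\beta\text{ and }f^{-1}g\in G_\alpha .
\end{equation}
Hence the formula $\rho(g\nu_\alpha)=\alpha$, for $\alpha\in\nabla^+$, defines a $G$-invariant map $\rho\colon\X\to\nabla^+$ that is bijective on each chamber. Moreover, the chambers containing $\nu_\alpha$ are the $g\E^+$ with $g\in G_\alpha$.

\section{Stabilisers}\label{sec:stab}

For $g\in G$, put $\Fix(g)=\{\alpha\in\nabla: g\in G_\alpha\}$. If $g=e_{i,c,P}$, this set is non-empty: take $\alpha_i$ much larger than the other two weights.

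\begin{lemma}\label{lem:fix}
Each set $\Fix(g)$ is connected or empty. For each $\alpha\in\nabla$ there is $\eps(\alpha)>0$ such that $G_\beta\subset G_\alpha$ whenever $|\alpha,\beta|<\eps(\alpha)$.
\end{lemma}

\begin{proof}
We have $g\in G_\beta$ if and only if $\beta\cdot I\le\beta_i$ for every $i$ and every monomial $x^I$ of $g_i$. Thus $\Fix(g)$ is the image of a convex cone. As $\beta$ ranges over a bounded neighbourhood of $\alpha$, only finitely many inequalities of the form $\beta\cdot I\le\beta_i$ are ever satisfied. Those among them that fail at $\alpha$ also fail near $\alpha$.
\end{proof}

Let $U$ be the group of the automorphisms
\[
\bigl(x_1+P(x_2,x_3),\ x_2+Q(x_3),\ x_3\bigr),\qquad P(0,0)=Q(0)=0.
\]

\begin{lemma}\label{lem:stab}
Let $\alpha\in\nabla^+$ and $g\in G_\alpha$. Then:
\begin{enumerate}
\item $g$ is a product of elementary automorphisms belonging to $G_\alpha$;
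\item $g\E^+=uw\E^+$ for some $u\in U$ and some permutation $w$ of the variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations fix $\E$ pointwise and are products of elementary translations. Composing on the right with one of them, we may assume $g(0)=0$. Group the variables into blocks of equal weight. A monomial of $g_i$ either is a variable of weight $\alpha_i$, or involves only variables of smaller weight. The terms of the first kind form a block diagonal linear map $\ell$. It is invertible, being the block diagonal part of the differential of $g$ at $0$, which is block triangular. Thus $\ell\in G_\alpha$, and $v=g\ell^{-1}$ lies in $U\cap G_\alpha$.

For (i), write $v=(x_1,v_2,x_3)\circ(v_1,x_2,x_3)$ and apply Gaussian elimination to each block of $\ell$.

For (ii), take a Bruhat decomposition $\ell=v'wb$, where $v',b$ are upper triangular matrices, $v'$ is unipotent, and $w$ is a permutation. By Lemma~\ref{lem:weights}(ii), $b$ fixes $\E^+$ pointwise. So $u=vv'$ works.
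\end{proof}

\section{Distance}\label{sec:dist}

A \emph{chain} is a sequence $a_0,\dots,a_m$ in $\X$ in which any two consecutive points lie in a common chamber. Its \emph{length} is $\sum_i|\rho(a_{i-1}),\rho(a_i)|$. As in \cite[\S5]{LP21}, $d(a,b)$ is the infimum of the lengths of chains from $a$ to $b$.

The function $d$ is $G$-invariant. We have $d(a,b)\ge|\rho(a),\rho(b)|$, with equality if $a,b$ lie in a common chamber. Cutting a segment of $\nabla$ at the lines $\alpha_i=\alpha_j$ shows that $d(g\nu_\alpha,g\nu_\beta)\le|\alpha,\beta|$. If $e$ is elementary, then $g\E$ meets $ge\E$, because $\Fix(e)\neq\emptyset$. Hence $d$ is finite.

\begin{lemma}\label{lem:ball}
Let $a\in\X$ and $\alpha=\rho(a)$. If $d(a,b)<\eps(\alpha)$, then every chamber containing $b$ contains $a$. In particular $d(a,b)=|\alpha,\rho(b)|$.
\end{lemma}

\begin{proof}
Take a chain $a=a_0,\dots,a_m=b$ of length $<\eps(\alpha)$, and suppose inductively that every chamber containing $a_{i-1}$ contains $a$. Then some chamber contains both $a$ and $a_i$, and after translating by $G$ we may assume that it is $\E^+$. Thus $a=\nu_\alpha$ and $a_i=\nu_\beta$ with $|\alpha,\beta|<\eps(\alpha)$. A chamber containing $a_i$ has the form $g\E^+$ with $g\in G_\beta\subset G_\alpha$, so it contains $a$.
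\end{proof}

\begin{proposition}\label{pro:complete}
$(\X,d)$ is a complete length space.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ball}, $d(a,b)=0$ implies $a=b$. Joining the consecutive points of a chain by segments in chambers gives a path of the same length, so $d$ is a length metric.

Let $(b_n)$ be a Cauchy sequence. Then $\rho(b_n)$ converges to some $\alpha\in\nabla^+$. Choose $N$ such that $|\alpha,\rho(b_N)|$ and all the $d(b_N,b_n)$ with $n\ge N$ are less than $\eps(\alpha)/2$. In a chamber containing $b_N$, let $a$ be the point with $\rho(a)=\alpha$. For $n\ge N$ we have $d(a,b_n)<\eps(\alpha)$, so $d(a,b_n)=|\alpha,\rho(b_n)|$, which tends to $0$.
\end{proof}

\section{Simple connectivity}

\begin{proposition}\label{pro:sc}
If $\K$ has characteristic zero, then $\X$ is simply connected.
\end{proposition}

We state Umirbaev's presentation with the conventions of \cite[\S3]{Wr}.

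\begin{theorem}[{\cite[Theorem 4.1]{Um}}]\label{thm:umirbaev}
If $\K$ has characteristic zero, then $G$ is presented by the generators $e_{i,c,P}$ and the following relations:
\begin{enumerate}[label=\rm(R\arabic*)]
\item $e_{i,c,P}\,e_{i,c',Q}=e_{i,cc',P+cQ}$;
\item $e^{-1}\,e_{j,c',Q}\,e=e_{j,c',Q\circ e}$, where $e=e_{i,c,P}$, $i\ne j$, and $P$ involves neither $x_i$ nor $x_j$;
\item $\tau\,e_{i,c,P}\,\tau=e_{\tau(i),c,P\circ\tau}$, where $\tau$ is the transposition of two variables $x_k,x_l$, written as the word $e_{l,1,x_k}\,e_{k,1,-x_l}\,e_{l,-1,x_k}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pro:sc}]
The length space $\X$ is locally contractible by Proposition~\ref{pro:local} below, whose proof does not use this section. So it has a universal cover $\pi\colon\widetilde\X\to\X$. Choose a continuous lift $\alpha\mapsto\tilde\nu_\alpha$ of the map $\nabla\to\X$, $\alpha\mapsto\nu_\alpha$.

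Each $g\in G_\alpha$ lifts to a unique homeomorphism $\tilde g$ of $\widetilde\X$ fixing $\tilde\nu_\alpha$. As $\Fix(g)$ is connected, uniqueness of lifts shows that $\tilde g$ fixes $\tilde\nu_\beta$ for every $\beta\in\Fix(g)$. Hence $\tilde g$ does not depend on the choice of $\alpha\in\Fix(g)$. On each $G_\alpha$, the map $g\mapsto\tilde g$ is a homomorphism.

We claim that the lifts of the elementary automorphisms satisfy (R1)--(R3). The terms of a relation (R1) lie in a common $G_\alpha$: take $\alpha_i$ large. So do the terms of a relation (R2): take $\alpha_i$ large, and then $\alpha_j$ larger still. These relations therefore lift. In (R3), the three factors of $\tau$ lie in $G_{(1,1,1)}$, so the product of their lifts is $\tilde\tau$. We have $\tilde\tau\tilde\nu_\alpha=\tilde\nu_{\tau(\alpha)}$ for all $\alpha$, because both sides lift the same map $\nabla\to\X$ and they agree at $(1,1,1)$. Thus if $e$ is elementary and $\alpha\in\Fix(e)$, then $\tilde\tau\tilde e\tilde\tau$ is a lift of $\tau e\tau$ fixing $\tilde\nu_{\tau(\alpha)}$. It equals $\widetilde{\tau e\tau}$, which proves the claim.

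By Theorem~\ref{thm:umirbaev} we obtain an action of $G$ on $\widetilde\X$ lifting the action on $\X$. By Lemma~\ref{lem:stab}(i), $G_\alpha$ fixes $\tilde\nu_\alpha$ for $\alpha\in\nabla^+$. So by \eqref{eq:X} the formula
\[
\sigma(g\nu_\alpha)=g\tilde\nu_\alpha\qquad(g\in G,\ \alpha\in\nabla^+)
\]
defines a section $\sigma$ of $\pi$, continuous on each chamber. By Lemma~\ref{lem:ball}, a small ball is a union of segments issuing from its centre, each contained in a chamber. On such a ball $\sigma$ therefore agrees with a local inverse of $\pi$. Hence $\sigma$ is continuous, and $\X$ is a retract of the simply connected space $\widetilde\X$.
\end{proof}

\section{Non-positive curvature}

Here the field $\K$ is arbitrary.

\begin{proposition}\label{pro:local}
Every point of $\X$ is the centre of a closed ball that is $\CAT(0)$.
\end{proposition}

We first prove a criterion that involves no polynomials.

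\subsection{Gluing along epigraphs}

Let $T$ be a metric tree and $\Lambda$ a non-empty set. For distinct $\lambda,\mu\in\Lambda$, let $\phi_{\lambda\mu}=\phi_{\mu\lambda}\colon T\to\R$ be a function, and put $\phi_{\lambda\lambda}=-\infty$. Assume that:
\begin{enumerate}[label=\rm(\alph*)]
\item $\phi_{\lambda\kappa}\le\max(\phi_{\lambda\mu},\phi_{\mu\kappa})$ for all $\lambda,\mu,\kappa$;
\item for $\lambda\ne\mu$, the function $\phi_{\lambda\mu}$ is convex, $\frac1{\sqrt3}$-Lipschitz and piecewise analytic on each segment of $T$.
\end{enumerate}
Piecewise analytic means that the segment splits into finitely many intervals, on each of which the function is the restriction of an analytic function on $\R$. By (a), the rule
\[
(\lambda,t,h)\sim(\mu,t,h)\iff h\ge\phi_{\lambda\mu}(t)
\]
defines an equivalence relation on $\Lambda\times T\times\R$. The quotient $\Y$ is a union of \emph{sheets} $\Y_\lambda$, each a copy of $T\times\R$ with the Euclidean product metric. A \emph{chain} in $\Y$ has consecutive points in a common sheet, and the infimum of the lengths of chains is a length pseudo-metric $d_\Y$.

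\begin{proposition}\label{pro:gluing}
The metric completion of $(\Y,d_\Y)$ is $\CAT(0)$.
\end{proposition}

We use two standard facts.
\begin{itemize}
\item \emph{Link condition} \cite[II.4.1, II.5.2, II.5.6]{BH}. A simply connected Euclidean polygonal complex with finitely many isometry types of cells is $\CAT(0)$ if every embedded cycle in the link of every vertex has length at least $2\pi$.
\item \emph{Four-point limits} \cite[II.3.9]{BH}. A complete length space is $\CAT(0)$ if the mutual distances of any four of its points can be approximated arbitrarily well by those of four points in $\CAT(0)$ spaces.
\end{itemize}

\begin{proof}
\emph{Step 1: the polygonal case.} Suppose that $\Lambda$ is finite, that $T$ is a finite tree, and that on each edge of $T$ the $\phi_{\lambda\mu}$ are affine and pairwise comparable for the pointwise order. Let $M$ be a strict upper bound for all the $|\phi_{\lambda\mu}|$ with $\lambda\ne\mu$. For each edge $e$, cut $e\times\R$ along the graphs of these functions and at the integer heights $h$ with $|h|\ge M$. This makes $\Y$ a polygonal complex with finitely many isometry types of cells. It is simply connected, because pushing upwards is a deformation retraction onto $T\times[M,\infty)$, which is common to all sheets.

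Let $L$ be the link of a vertex $y$ with coordinates $(t,h)$. It is the union of the links $L_\lambda$ of $y$ in the sheets that contain $y$. Each $L_\lambda$ consists of a north pole (the upward direction) and a south pole, joined by one meridian of length $\pi$ for each edge $e$ of $T$ at $t$. We parametrise meridians by the latitude $\theta\in[-\frac\pi2,\frac\pi2]$. If $L_\lambda\ne L_\mu$, then $h=\phi_{\lambda\mu}(t)$, and $L_\lambda\cap L_\mu$ is given on the meridian of $e$ by
\begin{equation}\label{eq:lat}
\theta\ge\arctan\partial_e\phi_{\lambda\mu},
\end{equation}
where $\partial_e$ is the slope along $e$ going away from $t$. Consequently, an ascending path that starts in $L_\lambda$ stays in $L_\lambda$. Moreover, by the Lipschitz bound, distinct $L_\lambda$ and $L_\mu$ meet only at latitudes $\ge-\frac\pi6$.

Let $\gamma$ be an embedded cycle in $L$. By these two observations, every local minimum of $\theta$ on $\gamma$ is a south pole, and every local maximum has latitude $\ge-\frac\pi6$. If there are $k$ local minima, then $\gamma$ consists of $2k$ monotone arcs, each of length $\ge\frac\pi3$. So $\gamma$ has length $\ge2\pi$ if $k\ge3$. If $k=1$, then $\gamma$ lies in one $L_\lambda$ and has length $2\pi$. If $k=2$, the minima are the south poles of distinct $L_\lambda$ and $L_\mu$. The two maxima lie in $L_\lambda\cap L_\mu$, and are reached along the meridians of distinct edges $e,e'$. By convexity $\partial_e\phi_{\lambda\mu}+\partial_{e'}\phi_{\lambda\mu}\ge0$, so by \eqref{eq:lat} their latitudes satisfy $\theta+\theta'\ge0$. The length of $\gamma$ is then $2\pi+2(\theta+\theta')\ge2\pi$. Hence $\Y$ is $\CAT(0)$.

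\smallskip
\emph{Step 2: the general case.} Fix $\eps>0$ and four points of $\Lambda\times T\times\R$. Join each pair by a chain whose length is within $\eps$ of their distance in $\Y$. These chains involve only a finite set $\Lambda'\subset\Lambda$ and a finite subtree $T'\subset T$. By piecewise analyticity, we can subdivide $T'$ into finitely many edges of length $\le\eps$ on each of which the $\phi_{\lambda\mu}$, for $\lambda,\mu\in\Lambda'$, are pairwise comparable.

Let $\phi'_{\lambda\mu}$ be affine on these edges and equal to $\phi_{\lambda\mu}$ at their endpoints. This interpolation preserves (b). It preserves the order between the functions on each edge, and hence also (a). By Step~1, the space $\Y'$ defined by the $\phi'_{\lambda\mu}$ is $\CAT(0)$.

By (b) we have $\phi_{\lambda\mu}\le\phi'_{\lambda\mu}\le\phi_{\lambda\mu}+\eps$. So a chain in $\Y'$ gives a chain in $\Y$ of the same length, and each of our chosen chains, raised by $\eps$, gives a chain in $\Y'$. On the four points we therefore have $d_\Y\le d_{\Y'}\le d_\Y+3\eps$. The criterion of four-point limits now applies to the completion of $\Y$.
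\end{proof}

\subsection{Degrees along a tree}

Take a copy $\R_Q$ of the real line for each $Q\in x_3\K[x_3]$. Identify the points with coordinate $s$ in $\R_Q$ and in $\R_{Q'}$ whenever
\[
\deg(Q-Q')\le e^{2s}.
\]
Any two of these lines share an upper half-line, and there is just one upward direction at each point of the quotient. So the quotient is a metric tree $T$. A segment of $T$ either lies in some $\R_Q$, or goes up some $\R_Q$ to the level $s=\frac12\log\deg(Q-Q')$ and then down $\R_{Q'}$.

For $F\in\K[x_2,x_3]$ and $t\in T$ represented by $s\in\R_Q$, let $\delta_t(F)$ be the degree of $F(x_2+Q,x_3)$ when $x_2,x_3$ have weights $e^s,e^{-s}$. This does not depend on the representative: if $\deg(Q-Q')\le e^{2s}$, then neither the substitution $x_2\mapsto x_2+Q-Q'$ nor its inverse raises this weighted degree.

\begin{lemma}\label{lem:convex}
If $F$ is not constant, then $t\mapsto\log\delta_t(F)$ is convex, $1$-Lipschitz and piecewise analytic on each segment of $T$.
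\end{lemma}

\begin{proof}
On $\R_Q$ the function is the maximum of $\log(ie^s+je^{-s})$ over the non-constant monomials $x_2^ix_3^j$ of $F(x_2+Q,x_3)$. Each of these functions is analytic, and its derivative
\begin{equation}\label{eq:slope}
\frac{ie^{2s}-j}{ie^{2s}+j}
\end{equation}
is non-decreasing with values in $[-1,1]$.

It remains to check convexity at the point where a segment turns from $\R_Q$ into $\R_{Q'}$. Replacing $F$ by $F(x_2+Q,x_3)$, we may assume $Q=0$. Let $cx_3^p$ be the leading term of $Q'$, so that the turn occurs at $e^{2s}=p$. Let $\bar F$ be the leading homogeneous part of $F$ for the weights $(p,1)$, and $m$ its degree. Let $a$ and $a'$ be the multiplicities of the factors $x_2$ and $x_2-cx_3^p$ in $\bar F$. These factors are coprime and have degree $p$, so $p(a+a')\le m$.

At the turn, the maximum on $\R_Q$ is attained by the monomials of $\bar F$, for which \eqref{eq:slope} equals $2pi/m-1$. The left derivative is the least of these numbers, namely $2pa/m-1$. The leading part of $F(x_2+Q',x_3)$ is $\bar F(x_2+cx_3^p,x_3)$, so the left derivative on $\R_{Q'}$ is likewise $2pa'/m-1$. Along the segment, the slope thus changes from $2pa/m-1$ to $1-2pa'/m$. Since $p(a+a')\le m$, it does not decrease.
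\end{proof}

\subsection{Proof of Proposition~\ref{pro:local}}

Let $\Lambda$ be the set of polynomials in $\K[x_2,x_3]$ without constant term. For distinct $P,P'\in\Lambda$, put
\[
\phi_{PP'}(t)=\tfrac1{\sqrt3}\log\delta_t(P-P').
\]
Condition (a) holds because $\delta_t$ is a degree, and (b) holds by Lemma~\ref{lem:convex}. Let $\Y$ be the resulting space. We first identify it with $\bigcup_{u\in U}u\E\subset\X$.

Parametrise $\nabla$ by $\alpha(s,h)=(e^{\sqrt3h},e^s,e^{-s})$. After normalisation, the logarithm of this weight is
\[
s\,(0,1,-1)+h\,\tfrac1{\sqrt3}(2,-1,-1).
\]
The two vectors are orthogonal and have norm $\sqrt2$. We divide $|\cdot,\cdot|$ and $d$ by $\sqrt2$, which does not affect the statement. Then $(s,h)$ are orthonormal coordinates on $\nabla$.

The elements of $U$ are the automorphisms $u_{P,Q}=(x_1-P,\,x_2-Q,\,x_3)^{-1}$, with $P\in\Lambda$ and $Q\in x_3\K[x_3]$. We have
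\[
u_{P',Q'}^{-1}\,u_{P,Q}=\bigl(x_1+(P-P')(x_2+Q,x_3),\ x_2+Q-Q',\ x_3\bigr).
\]
An equality of valuations $u\nu_\alpha=\nu_\beta$ with $u\in U$ gives $\beta_i=\deg_\alpha u_i\ge\alpha_i$ for all $i$, so $\alpha=\beta$ by Lemma~\ref{lem:weights}(i). Together with Lemma~\ref{lem:weights}(ii), this shows that $u_{P,Q}\,\nu_{\alpha(s,h)}=u_{P',Q'}\,\nu_{\alpha(s',h')}$ in $\X$ if and only if
\[
(s,h)=(s',h'),\qquad\deg(Q-Q')\le e^{2s},\qquad h\ge\phi_{PP'}(t),
\]
where $t\in T$ is represented by $s\in\R_Q$. Hence $(P,t,h)\mapsto u_{P,Q}\,\nu_{\alpha(s,h)}$ identifies $\Y$ with $\bigcup_{u\in U}u\E$. The apartment $u_{P,Q}\E$, with its Euclidean metric, is the plane $\R_Q\times\R$ in the sheet $\Y_P$. A segment in a sheet splits into at most two segments lying in such planes, so $d\le d_\Y$ on $\Y$.

Now let $a\in\X$. Using the action of $G$, assume that $a=\nu_\alpha$ with $\alpha\in\nabla^+$. Let $\eps=\eps(\alpha)$, and let $B$ be the closed ball in $\X$ with centre $a$ and radius $\eps/4$. For $b,c\in B$, the distance $d(b,c)$ is computed by chains of length $<3\eps/4$, and these stay at distance $<\eps$ from $a$. By Lemma~\ref{lem:ball}, every chamber used by such a chain contains $a$. By Lemma~\ref{lem:stab}(ii), it is one of the six chambers $uw\E^+$ of an apartment $u\E$ with $u\in U$. So the chain is also a chain in $\Y$, of the same length. Thus $B\subset\Y$, and $d=d_\Y$ on $B$.

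Since $d\le d_\Y$, the set $B$ is also the closed ball in $\Y$ with centre $a$ and radius $\eps/4$. It is dense in the corresponding closed ball of the completion of $\Y$, because that completion is a length space. As $B$ is complete by Proposition~\ref{pro:complete}, the two balls coincide. By Proposition~\ref{pro:gluing}, $B$ is therefore a ball in a $\CAT(0)$ space. Such balls are convex, so $B$ is $\CAT(0)$. \qed

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Cartan--Hadamard theorem \cite[II.4.1(2)]{BH} says that a complete, simply connected, locally $\CAT(0)$ length space is $\CAT(0)$. Its hypotheses hold for $\X$ by Propositions~\ref{pro:complete}, \ref{pro:sc} and~\ref{pro:local}.
\end{proof}

\begin{thebibliography}{CCMT15}

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

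\bibitem[CCMT15]{CCMT}
P.-E. Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem[LP21]{LP21}
S.~Lamy and P.~Przytycki, \emph{Presqu'un immeuble pour le groupe des automorphismes mod\'er\'es}, Ann. H. Lebesgue \textbf{4} (2021), 605--651. arXiv:1802.00481.

\bibitem[LP26]{LP26}
S.~Lamy and P.~Przytycki, \emph{Tits alternative for the $3$-dimensional tame automorphism group}, J. Assoc. Math. Res. \textbf{4} (2026), no.~1. arXiv:2206.05611.

\bibitem[Mac64]{Mac}
A.~M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. (2) \textbf{79} (1964), 473--488.

\bibitem[Umi06]{Um}
U.~U. Umirbaev, \emph{Defining relations of the tame automorphism group of polynomial algebras in three variables}, J. Reine Angew. Math. \textbf{600} (2006), 203--235.

\bibitem[Wri15]{Wr}
D.~Wright, \emph{The generalized amalgamated product structure of the tame automorphism group in dimension three}, Transform. Groups \textbf{20} (2015), 291--304. arXiv:1310.8325.

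\end{thebibliography}

\end{document}
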